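\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\rc}{\mathbf{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bV}{\overline{\mathcal{V}}}
\newcommand{\bT}{\overline{T}}
\newcommand{\bh}{\overline{h}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ins}{ins}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Lattice properties of acyclic facets of subword complexes in all Coxeter groups}
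\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud conjectured that, in a finite Coxeter group, the strongly acyclic facets of a subword complex on an alternating word form a lattice quotient of a weak order interval, whose covers are the extremal flips. N.~Cartier obtained this quotient in type~A. We prove these conjectures in every Coxeter group, finite or infinite, under a weaker hypothesis on the word, and we determine which edges of the weak order are contracted. We also characterize the words all of whose factors give lattice quotients.
\end{abstract}

\tableofcontents

\section*{Introduction}

The subword complexes of A.~Knutson and E.~Miller~\cite{KM} record the ways of writing an element~$\omega$ of a Coxeter group as a reduced subword of a word~$Q$. In type~A their facets can be drawn as pipe dreams. In general, the contact graph of a pipe dream is replaced by the root configuration of C.~Ceballos, J.-P.~Labb\'e and C.~Stump~\cite{CLS}. In a finite group, the facets whose root configuration spans a pointed cone are called acyclic. They are the vertices of the brick polytopes of V.~Pilaud, F.~Santos and C.~Stump~\cite{PSa,PSt} and of the brick polyhedra of D.~Jahn and C.~Stump~\cite{JS}.

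For several families of words, the acyclic facets form a lattice quotient of the weak order. Cluster complexes give the Cambrian lattices of N.~Reading~\cite{ReadingCambrian,PSt}, and multitriangulations give the twist lattices of V.~Pilaud~\cite{Pilaud}. N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud~\cite{BCCP} showed that the linear extensions of the facets always partition the weak order interval~$[e,\omega]$, and that this partition is a lattice congruence for triangular pipe dreams. They conjectured that it is a congruence for every alternating word in a finite Coxeter group (Conjecture~A). They also conjectured that the covers of the quotient are the extremal flips (Conjectures~B and~C) and, for sorting words, the bounded edges of the brick polyhedron (Conjectures~D and~E). N.~Cartier~\cite{Cartier} proved Conjecture~A in type~A by a planar argument on pipe dreams, and stated the description of the covers in that type as a remark. To our knowledge, the general case has remained open.

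This paper proves the five conjectures by an argument that does not depend on the type. Conjectures~A and~B turn out to hold in infinite Coxeter groups as well. The hypothesis on~$Q$ can also be weakened: alternation is only needed for the pairs of letters involved in a braid move of~$\omega$, and even those may repeat at the beginning and at the end. This is enough to give a necessary and sufficient condition for all factors of a word to define lattice congruences.

In Section~\ref{sec:def}, we recall the definitions and introduce our hypothesis on~$Q$. We also check that the partition of~$[e,\omega]$ found in~\cite{BCCP} exists in any Coxeter group.

In Section~\ref{sec:graded}, we build the tool that replaces planarity. We refine each root into a nonnegative function that distinguishes between the occurrences of a letter in~$Q$. The values of this function express the root in terms of the roots of the contacts.

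In Section~\ref{sec:lattice}, we use these graded roots to give each edge of~$[e,\omega]$ a capacity. Our main result, Theorem~\ref{thm:main}, says that the partition is the lattice congruence contracting the edges of capacity at most one. Theorem~\ref{thm:covers} identifies the covers of the quotient.

Finally, in Section~\ref{sec:words}, we prove the converse statement (Theorem~\ref{thm:converse}) and specialize to sorting words. In particular, the brick polytopes of all multi-cluster complexes realize lattice quotients of the weak order, which we describe explicitly.

\section{Definitions}\label{sec:def}

\subsection{Weak order on Coxeter groups}\label{sec:weak}

We refer to~\cite{BB} for the standard facts on Coxeter groups used here. Let~$(W,S)$ be a Coxeter system with~$S$ finite; the group~$W$ may be infinite. For distinct~$s,t\in S$, let~$m_{st}$ be the order of~$st$ and~$a_{st}=2\cos(\pi/m_{st})$. Let~$W_{st}$ be the subgroup generated by~$s$ and~$t$, and~$w_{st}$ its longest element when~$m_{st}<\infty$. An element~$y$ is a \emph{factor} of~$\omega$ if~$\omega=xyz$ with~$\ell(\omega)=\ell(x)+\ell(y)+\ell(z)$.

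The simple roots~$\alpha_s$ form a basis of the geometric representation, with $\langle\alpha_s,\alpha_s\rangle=2$ and~$\langle\alpha_s,\alpha_t\rangle=-a_{st}$. We write~$\Phi^+$ for the set of positive roots and~$s_\beta(\gamma)=\gamma-\langle\beta,\gamma\rangle\beta$ for the reflection along a root~$\beta$. The \emph{inversion set} of~$x\in W$ is~$\inv(x)=\Phi^+\cap -x\Phi^+$, so that
\[
x\Phi^+=(\Phi^+\smallsetminus\inv(x))\cup-\inv(x).
\]

The (right) \emph{weak order} is defined by~$x\le y$ if~$\inv(x)\subseteq\inv(y)$. It is the only order on~$W$ that we denote by~$\le$. Each interval~$[e,\omega]$ is a finite lattice. An \emph{edge} is a pair~$(x,xs)$ with~$s\in S$ and~$x<xs$, and its \emph{root} is~$\beta=x\alpha_s$. The reflection~$s_\beta$ permutes the set~$x\Phi^+\smallsetminus\{\beta\}=xs\Phi^+\smallsetminus\{-\beta\}$. If~$z$ lies on a shortest path from~$x$ to~$y$ in the Hasse diagram, then
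\begin{equation}\label{eq:convex}
x\Phi^+\cap y\Phi^+\subseteq z\Phi^+ .
\end{equation}
In particular such a path stays in~$[e,\omega]$ if its ends do.

A \emph{polygon} of~$[e,\omega]$ is a coset~$xW_{st}$ contained in~$[e,\omega]$. It is an interval made of two chains of length~$m_{st}$. It has two \emph{bottom} edges and two \emph{top} edges, and its other edges are \emph{side} edges. The bottom edge of one chain is \emph{opposite} to the top edge of the other chain, and opposite edges have the same root. Two edges of~$[e,\omega]$ with the same lower end are the bottom edges of a polygon, whose maximum is the join of their upper ends. The dual statement also holds.

By repeatedly replacing a top edge with the opposite bottom edge, we can therefore \emph{lower} any edge~$(x,y)$ to an edge~$(x',y')$ with the same root, such that~$y'\le y$ and~$y'$ covers only~$x'$. If this root is a simple root~$\alpha_s$, then~$s\le y'$ and~$s\not\le x'$, which forces~$(x',y')=(e,s)$.

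A \emph{lattice congruence} is an equivalence relation compatible with meets and joins. It \emph{contracts} an edge if the two ends of the edge are equivalent. In a finite lattice its classes are intervals, and the covers of the quotient are the images of the uncontracted edges. The next criterion is a form of N.~Reading's description of forcing in polygonal lattices~\cite{ReadingRegions}; we include a proof.

\begin{lemma}\label{lem:polygons}
Let~$E$ be a set of edges of~$[e,\omega]$. Suppose that whenever~$E$ contains a bottom or top edge of a polygon, it contains the opposite edge and all side edges of this polygon. Then~$E$ is the set of edges contracted by a lattice congruence.
\end{lemma}

\begin{proof}
Write~$x\to y$ if there is an increasing chain, possibly empty, of edges of~$E$ from~$x$ to~$y$. We claim that~$x\to y$ and~$x\le z$ imply~$z\to y\vee z$, and argue by induction on~$\ell(y\vee z)-\ell(x)$. We may assume~$x\notin\{y,z\}$. Let~$(x,y_1)$ be the first edge of the chain and let~$(x,z_1)$ be an edge with~$z_1\le z$. The hypothesis on~$E$ gives~$z_1\to y_1\vee z_1$. Induction applied to~$y_1\to y$ gives~$y_1\vee z_1\to y\vee z_1$. Thus~$z_1\to y\vee z_1$, and induction again gives~$z\to y\vee z$.

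Hence~$x\to y$ implies~$x\vee z\to y\vee z$ for every~$z$, and dually~$x\wedge z\to y\wedge z$. The equivalence relation generated by~$E$ is thus a congruence. If it contracts an edge~$(x,y)$, apply the map~$z\mapsto(z\vee x)\wedge y$ to a path of edges of~$E$ from~$x$ to~$y$. This map preserves~$\to$ and has image~$\{x,y\}$, so~$x\to y$, that is,~$(x,y)\in E$.
\end{proof}

\subsection{Alternating words and subword complexes}

Let~$Q=q_1\cdots q_N$ be a word on~$S$. Following~\cite{Cartier}, we call~$\omega$ \emph{sortable} on~$Q$ if some subword of~$Q$ is a reduced word for~$\omega$. By the subword property of the Bruhat order, every factor of~$\omega$ is then sortable on~$Q$ too. Let~$Q_{st}$ be the word obtained from~$Q$ by erasing all letters other than~$s$ and~$t$. Its \emph{blocks} are its maximal runs of equal letters, and a block is \emph{inner} if it is neither the first nor the last one. The word~$Q$ is \emph{alternating} if all blocks of~$Q_{st}$ have length one whenever~$m_{st}\ge3$.

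\begin{defi}
A pair~$\{s,t\}$ with~$m_{st}\ge3$ is \emph{braided} for~$\omega$ if~$m_{st}<\infty$ and~$w_{st}$ is a factor of~$\omega$. It is \emph{free} otherwise. The word~$Q$ is \emph{$\omega$-alternating} if, for every braided pair~$\{s,t\}$, all inner blocks of~$Q_{st}$ have length one.
\end{defi}

An alternating word is~$\omega$-alternating for every~$\omega$.

A \emph{facet} of the subword complex~$\SC(Q,\omega)$ is a set~$I$ of positions of~$Q$ whose complement spells a reduced word for~$\omega$. The positions in~$I$ are its \emph{contacts} and the others are its \emph{crosses}. Let~$u_j$ be the product of the letters at the crosses up to position~$j$. The \emph{root} of the position~$j$ is~$r_j=u_{j-1}\alpha_{q_j}$. The \emph{root configuration}~$\rc(I)$ is the multiset of the roots of the contacts.

Each inversion of~$\omega$ is the root of exactly one cross, and~$r_j$ is negative if and only if~$-r_j$ is the root of a cross before~$j$. For~$\beta\in\inv(\omega)$, we call the positions with root~$\pm\beta$ the \emph{meetings} of~$\beta$. From left to right, they consist of some contacts with root~$\beta$, one cross, and some contacts with root~$-\beta$.

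Exchanging a contact~$i$ and the cross~$j$ among the meetings of~$\beta$ replaces~$u_k$ by~$s_\beta u_k$ for~$\min(i,j)\le k<\max(i,j)$ and preserves the other~$u_k$. This operation is called a \emph{flip}. It gives another facet, in which each root~$r_k$ is either unchanged or replaced by~$s_\beta(r_k)$, the latter when~$\min(i,j)<k\le\max(i,j)$. The flip is \emph{increasing} if~$i<j$, and \emph{extremal} if~$r_i$ spans an extremal ray of the cone generated by~$\rc(I)$.

\subsection{Linear extensions}

A facet~$I$ is \emph{acyclic} if~$\rc(I)\subseteq x\Phi^+$ for some~$x\in W$. Its set of \emph{linear extensions} is
\[
\lin(I)=\{x\in[e,\omega]\mid\rc(I)\subseteq x\Phi^+\},
\]
and it is \emph{strongly acyclic} if~$\lin(I)\neq\varnothing$. The next two statements hold for any word~$Q$ on which~$\omega$ is sortable. For finite groups they come from~\cite{BCCP}.

\begin{lemma}\label{lem:flip}
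Let~$(x,xs)$ be an edge of~$[e,\omega]$ with root~$\beta$. Moving the cross of~$\beta$ to the first meeting of~$\beta$ is a bijection from the facets~$I$ with~$x\in\lin(I)$ to the facets~$J$ with~$xs\in\lin(J)$. It fixes~$I$ if~$\beta\notin\rc(I)$, and is an extremal increasing flip otherwise.
\end{lemma}

\begin{proof}
We have~$x\in\lin(I)$ if and only if the cross of~$\beta$ is its last meeting and all contacts that are not meetings of~$\beta$ have their root in~$x\Phi^+\smallsetminus\{\beta\}$. The same criterion holds for~$xs$ with ``first'' instead of ``last''. A flip between meetings of~$\beta$ preserves the set of these meetings, and it preserves the second condition since~$s_\beta$ permutes~$x\Phi^+\smallsetminus\{\beta\}$. Finally,~$\beta=x\alpha_s$ spans an extremal ray of the cone generated by~$x\Phi^+$, hence of any subcone containing~$\beta$.
\end{proof}

\begin{prop}\label{prop:partition}
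Every~$x\in[e,\omega]$ is a linear extension of exactly one facet.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:flip} we may assume~$x=e$, so we look for the facets whose contacts all have positive roots. Flipping a contact with a negative root moves a cross to the right, so a facet maximizing the sum of the positions of its crosses is a solution. In any solution, the position~$j$ is a cross if and only if~$u_jq_j<u_j$. This determines the facet from right to left, starting from~$u_N=\omega$.
\end{proof}

We denote this facet by~$\ins(x)$, and write~$x\equiv_{Q,\omega}y$ if~$\ins(x)=\ins(y)$. By~\eqref{eq:convex}, the classes of~$\equiv_{Q,\omega}$ are connected in the Hasse diagram.

\section{Graded roots}\label{sec:graded}

Throughout Sections~\ref{sec:graded} and~\ref{sec:lattice}, the element~$\omega$ is sortable on~$Q$ and the word~$Q$ is~$\omega$-alternating.

\subsection{Sites and operators}

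A \emph{site} is a pair~$p=(s,d)\in S\times\Z$. We say that it lies in \emph{row}~$s$ and has \emph{index}~$d$, and we put~$p^\pm=(s,d\pm1)$. Let~$n_s(j)$ be the number of occurrences of~$s$ in~$q_1\cdots q_j$. We identify the position~$j$ with the site~$(q_j,n_{q_j}(j))$.

Each row is ordered by the index. For each noncommuting pair~$\{s,t\}$, we choose a total order~$\prec$ on the union of rows~$s$ and~$t$ that is isomorphic to~$\Z$ and extends both the order of each row and the order of the positions. If the pair is braided, we require that the two rows alternate in this order. This is possible because the inner blocks of~$Q_{st}$ have length one: the letters of the first block can be separated by sites of the other row with nonpositive index, and those of the last block by sites of the other row beyond its last position. This is our only use of the hypothesis on~$Q$.

Let~$\V$ be the space of real functions on the sites that vanish at all sites of small enough index. Inequalities between functions are pointwise. For~$0\le j\le N$, let
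\[
\V_j=\{v\in\V\mid v(s,d)=0\text{ whenever }d\le n_s(j)\},
\]
so that~$\V_j\subseteq\V_{j-1}$. A sum of nonnegative functions lies in~$\V_j$ if and only if each term does. For a site~$p$, let~$h_p$ be the indicator function of the sites~$p'\succeq p$ in the row of~$p$.

Let~$\kappa\in\{2,3\}$. For~$s\in S$ and~$v\in\V$, we define~$T_sv\in\V$ to agree with~$v$ outside row~$s$, and to satisfy for each site~$p$ of row~$s$
\begin{equation}\label{eq:T}
(T_sv)(p^-)=-v(p)+\sum_{\{s,t\}\text{ braided}}a_{st}\,v(p_t)+\kappa\sum_{\{s,t\}\text{ free}}\ \sum_{\substack{p'\text{ in row }t\\p'\prec p}}v(p'),
\end{equation}
where~$p_t$ is the last site of row~$t$ before~$p$. The sums are finite, and~$T_s$ is linear and injective. We keep the notation~$T_s$ for~$\kappa=3$ and write~$T_s^\circ$ for~$\kappa=2$. Lemmas~\ref{lem:braid}, \ref{lem:positive} and~\ref{lem:step} hold for both families, with the same proofs.

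When there is no free pair, these operators are a version of the Burau representation of the Artin group of~$W$ (see for instance~\cite{BQ}), the parameter being the shift of indices.

\begin{lemma}\label{lem:braid}
If~$s$ and~$t$ commute or form a braided pair, then~$T_s$ and~$T_t$ satisfy the braid relation of length~$m_{st}$.
\end{lemma}

\begin{proof}
If~$s$ and~$t$ commute, then neither operator reads or modifies the row of the other one, so they commute.

Suppose that the pair is braided and put~$m=m_{st}$. Number the sites of the two rows by~$\Z$ along~$\prec$, and let~$(Lv)(p)=v(p+1)$ for~$v$ supported on these rows. If~$v$ is supported on row~$s$, then~$T_sv=-L^2v$ and~$T_tv=v+a_{st}Lv$, and symmetrically for row~$t$. Let~$b_n=\sin(n\pi/m)/\sin(\pi/m)$, so that~$b_{n+2}=a_{st}b_{n+1}-b_n$. By induction on~$n$, for~$v$ supported on row~$s$,
\begin{equation}\label{eq:dihedral}
\underbrace{\cdots T_tT_sT_t}_{n\text{ factors}}v=b_{n+1}L^nv+b_nL^{n-1}v.
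\end{equation}
As~$b_{m-1}=1$, $b_m=0$ and~$b_{m+1}=-1$, both alternating products of length~$m$ act as~$-L^m$ on the functions supported on the two rows.

It remains to write any~$v\in\V$ as the sum of such a function and of a function~$v'$ fixed by~$T_s$ and~$T_t$. Let~$v'$ agree with~$v$ on the other rows. The fixed point equations read~$v'(p)=a_{st}v'(p-1)-v'(p-2)+g(p)$, where~$g(p)$ is the contribution of the other rows to~\eqref{eq:T}. Since~$g(p)=0$ for small~$p$, this recurrence has a solution vanishing for small~$p$.
\end{proof}

The reduced words of a factor~$x$ of~$\omega$ are connected by braid moves, none of which involves a free pair. We can thus define~$T_x=T_{s_1}\cdots T_{s_n}$ for any reduced word~$s_1\cdots s_n$ of~$x$. For~$p$ in row~$s$, we think of~$T_xh_p$ as a graded version of the root~$x\alpha_s$. The proof of the next lemma follows the classical proof that this root is positive when~$x<xs$.

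\begin{lemma}\label{lem:positive}
If~$s_1\cdots s_ns$ is a reduced word and~$v\ge0$ is supported on row~$s$, then~$T_{s_1}\cdots T_{s_n}v\ge0$.
\end{lemma}

\begin{proof}
Let~$\widetilde W$ be the Coxeter group obtained by setting~$m_{st}=\infty$ for all free pairs. Since~$W$ is a quotient of~$\widetilde W$, our word is reduced in~$\widetilde W$. By Lemma~\ref{lem:braid}, $T_x$ is well defined for every~$x\in\widetilde W$. We prove by induction on~$\ell(x)$ that~$T_xv\ge0$ whenever~$x<xs$ in~$\widetilde W$ and~$v\ge0$ is supported on row~$s$.

If~$x\neq e$, choose~$t$ with~$xt<x$ and write~$x=x'y$, where~$x'$ is minimal in~$x\widetilde W_{st}$. Then~$y=\cdots tst$ has length~$n$ with~$0<n<m_{st}$. The function~$T_yv$ is supported on rows~$s$ and~$t$, and the induction hypothesis applies to~$x'$ on each of these rows. So it suffices to show that~$T_yv\ge0$. This is clear for a commuting pair and follows from~\eqref{eq:dihedral} for a braided pair.

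Suppose that the pair is free. For~$f$ supported on one of the two rows, define~$Zf$ on the same row by~$(Zf)(p^-)=f(p)$, and~$Pf$ on the other row by~$(Pf)(p^-)=\sum_{p'\prec p}f(p')$. If~$f\ge0$, then~$P^2f\ge Zf$. Indeed, if~$p$ is in the row of~$f$ and~$p_0$ is the last site of the other row before~$p$, then~$p\prec p_0^+$, so~$(P^2f)(p^-)\ge(Pf)(p_0)\ge f(p)$.

Now~$T_yv=f_n+f_{n-1}$, where~$f_{-1}=0$, $f_0=v$ and~$f_{k+1}=\kappa Pf_k-Zf_{k-1}$. If~$f_{k-1}\ge0$ and~$f_k\ge Pf_{k-1}$, then~$f_k\ge0$ and
\[
f_{k+1}-Pf_k\ge Pf_k-Zf_{k-1}\ge P^2f_{k-1}-Zf_{k-1}\ge0 .
\]
By induction, all~$f_k$ are nonnegative.
\end{proof}

\begin{lemma}\label{lem:simple}
Suppose that~$xs$ is a factor of~$\omega$ and that~$x\alpha_s=\alpha_{s'}$ is a simple root. For every site~$p$ of row~$s$, there is a site~$p'$ of row~$s'$ such that~$T_xh_p=T_x^\circ h_p=h_{p'}$.
\end{lemma}

\begin{proof}
We use induction on~$\ell(x)$. If~$x\ne e$, write~$x=x'y$ as in the previous proof, but in~$W$. The roots~$x'\alpha_s$ and~$x'\alpha_t$ are positive and independent, and~$x'y\alpha_s$ is simple, so~$y\alpha_s=\alpha_{s''}$ for some~$s''\in\{s,t\}$. Since~$y\ne e$, this forces~$m_{st}<\infty$ and~$ys=w_{st}$. Hence~$w_{st}$ is a factor of~$\omega$ and the pair is not free. By~\eqref{eq:dihedral} with~$n=m_{st}-1$, or trivially if~$s$ and~$t$ commute, $T_yh_p=T_y^\circ h_p=h_{p''}$ with~$p''$ in row~$s''$. As~$x's''\le xs$ and~$x'\alpha_{s''}=\alpha_{s'}$, the induction hypothesis applies.
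\end{proof}

\begin{lemma}\label{lem:step}
Let~$j$ be a position and~$s=q_j$. Let~$v\in\V$ vanish on the rows of the letters that do not occur in~$q_j\cdots q_N$. Then:
\begin{compactenum}[(1)]
\item $v\in\V_j$ if and only if~$T_sv\in\V_{j-1}$;
\item if~$v\ge0$, $T_sv\ge0$ and~$v\in\V_{j-1}$, then~$v\in\V_j$.
\end{compactenum}
\end{lemma}

\begin{proof}
Each of the conditions~$v\in\V_j$, $v\in\V_{j-1}$ and~$T_sv\in\V_{j-1}$ implies that~$v(t,d)=0$ for~$t\ne s$ and~$d\le n_t(j)$, so we may assume this. Let~$t$ be a letter not commuting with~$s$. Either~$v$ vanishes on row~$t$, or the site~$(t,n_t(j)+1)$ is a position after~$j$. In both cases~$v$ vanishes at the sites of row~$t$ that precede~$j$. So~\eqref{eq:T} gives~$(T_sv)(p^-)=-v(p)$ for all~$p\preceq j$ in row~$s$, and both statements follow.
\end{proof}

\subsection{Graded roots and contacts}

We now prove the two properties of graded roots on which our theorems rest. The first one was suggested by the correspondence of S.~Oppermann, I.~Reiten and H.~Thomas~\cite{ORT} between leftmost subwords and quotient closed categories of quiver representations, although we will not use that result.

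\begin{prop}\label{prop:sortable}
Let~$k$ be a position,~$s=q_k$, and let~$(x,xs)$ be an edge such that~$xs$ is a factor of~$\omega$. If~$x$ is sortable on~$q_1\cdots q_{k-1}$ and~$xs$ is not, then~$T_xh_{k^-}\notin\V_0$.
\end{prop}

\begin{prop}\label{prop:obtuse}
Let~$I$ be a strongly acyclic facet of~$\SC(Q,\omega)$, and let~$\beta\in\inv(\omega)$ span an extremal ray of the cone generated by~$\rc(I)$. Then~$\langle r_l,\beta\rangle\le0$ for every contact~$l$ lying strictly between two consecutive meetings of~$\beta$.
\end{prop}

Both come from following a graded root from right to left. Let~$0\le i<k\le N$, and let~$C$ be a set of positions strictly between~$i$ and~$k$ such that~$C\cup\{k\}$ spells a reduced word for a factor of~$\omega$. For~$i\le j<k$, let~$x_j$ be the product of the letters of~$C$ up to position~$j$. Define~$v_{k-1},\dots,v_i$ by
\[
v_{k-1}=h_{k^-},\qquad
v_{j-1}=\begin{cases}T^\circ_{q_j}v_j&\text{if }j\in C,\\ v_j&\text{otherwise,}\end{cases}
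\]
and put
\[
F_j=\sum_{t\in S}v_j(t,n_t(j))\,\alpha_t\quad(i\le j<k),\qquad \delta_j=(T_{q_j}-T^\circ_{q_j})v_j\quad(j\in C).
\]
By Lemma~\ref{lem:positive} we have~$v_j\ge0$. The function~$\delta_j$ is supported on row~$q_j$, where it is given by the double sum in~\eqref{eq:T}. It is thus nonnegative and nondecreasing along this row, so~$\delta_j\ge\delta_j(j^-)h_{j^-}$. Replacing the operators~$T$ by~$T^\circ$ one at a time gives
\begin{equation}\label{eq:telescope}
T_{x_{k-1}}h_{k^-}=v_i+\sum_{j\in C}T_{x_{j-1}}\delta_j,
\end{equation}
and all terms of this sum are nonnegative by Lemma~\ref{lem:positive}.

\begin{lemma}\label{lem:front}
Suppose that~$\delta_j(j^-)=0$ for all~$j\in C$, and that~$v_i(t,0)=0$ for all~$t$ such that~$n_t(i)=0$. Then for~$i\le j<k$,
\begin{equation}\label{eq:front}
x_{k-1}\alpha_{q_k}=x_jF_j+\sum_{j<l<k,\ l\notin C}v_l(l)\;x_{l-1}\alpha_{q_l}.
\end{equation}
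\end{lemma}

\begin{proof}
We prove by decreasing induction on~$j$ both~\eqref{eq:front} and the fact that~$v_j(t,d)=0$ for~$d<n_t(j)$. They hold for~$j=k-1$, where~$F_j=\alpha_{q_k}$. Assume them for some~$j>i$ and let~$s=q_j$.

If~$j\notin C$, then~$v_{j-1}=v_j$ and~$x_{j-1}=x_j$. As~$v_j(j^-)=0$, we get~$F_{j-1}=F_j-v_j(j)\alpha_s$, and both statements hold for~$j-1$.

Suppose that~$j\in C$. Let~$t$ be a letter not commuting with~$s$ such that~$v_j$ is not zero on row~$t$. Then~$t$ occurs after~$j$ in~$Q$, so~$j\prec(t,n_t(j)+1)$. The only site of row~$t$ that can both precede~$j$ and carry a nonzero value of~$v_j$ is therefore~$p'=(t,n_t(j))$.

Assume that~$v_j(p')\neq0$. We cannot have~$n_t(j)=0$, since~$v_j$ and~$v_i$ would then agree on row~$t$, contradicting the second hypothesis. So~$p'$ is a position before~$j$, and it is the last site of row~$t$ before~$j$. The pair~$\{s,t\}$ is not free, because~$\delta_j(j^-)=0$. It is thus braided, and~$j^-\prec p'\prec j$.

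Consequently,~\eqref{eq:T} shows that~$v_{j-1}$ vanishes on row~$s$ strictly before~$j^-$ and that
\[
v_{j-1}(j^-)=-v_j(j)+\sum_{t\ne s}a_{st}\,v_j(t,n_t(j)).
\]
This says that~$F_{j-1}=sF_j$. Since~$x_j=x_{j-1}s$, we obtain~$x_{j-1}F_{j-1}=x_jF_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sortable}]
By Proposition~\ref{prop:partition}, the complex~$\SC(q_1\cdots q_k,xs)$ has a facet~$I$ with~$xs\in\lin(I)$. By assumption~$k$ is a cross of~$I$, so~$u_{k-1}=x$. It is enough to show that no cross~$l$ of~$I$ satisfies~$T_{u_{l-1}}h_{l^-}\in\V_0$.

Suppose that~$l$ is the first such cross. Apply the construction above with~$i=0$, with~$l$ in place of~$k$, and with~$C$ the set of crosses before~$l$, so that~$x_j=u_j$. All terms of~\eqref{eq:telescope} lie in~$\V_0$. For~$j\in C$, Lemma~\ref{lem:positive} gives
\[
T_{u_{j-1}}\delta_j\ge\delta_j(j^-)\,T_{u_{j-1}}h_{j^-}\ge0,
\]
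so~$\delta_j(j^-)=0$ by the choice of~$l$. Moreover~$v_0\in\V_0$, so Lemma~\ref{lem:front} applies and~$F_0=0$. By~\eqref{eq:front}, the root~$r_l$ is a nonnegative combination of roots of contacts. These lie in~$xs\Phi^+$, whereas~$r_l\in\inv(xs)\subseteq-xs\Phi^+$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obtuse}]
The cone generated by~$\rc(I)$ is pointed, so~$-\beta\notin\rc(I)$. Hence all meetings of~$\beta$ have root~$\beta$, and the last one is the cross. Let~$i<k$ be consecutive meetings, and apply the construction above to the set~$C$ of crosses between them. The set~$C\cup\{k\}$ does spell a reduced word for a factor of~$\omega$, as one sees by flipping~$k$ if it is a contact. We have~$x_j=u_i^{-1}u_j$ and~$x_{k-1}\alpha_{q_k}=\alpha_{q_i}$.

By Lemma~\ref{lem:simple}, $T_{x_{k-1}}h_{k^-}=v_i=h_p$ for a site~$p$ of row~$q_i$. Then~\eqref{eq:telescope} and the injectivity of the operators show that all~$\delta_j$ vanish. As~$n_{q_i}(i)\geqslant1$, Lemma~\ref{lem:front} applies. Multiplying~\eqref{eq:front} for~$j=i$ by~$u_i$, we get
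\[
(1-h_p(i))\,\beta=\sum_{i<l<k,\ l\in I}v_l(l)\,r_l .
\]
None of these roots~$r_l$ is proportional to~$\beta$, which spans an extremal ray of a pointed cone containing them. So all the coefficients~$v_l(l)$ vanish. For a contact~$l$ between~$i$ and~$k$, equation~\eqref{eq:front} with~$j=l$ now gives~$\beta=u_lF_l$. The vector~$F_l$ is a nonnegative combination of simple roots, in which~$\alpha_{q_l}$ has coefficient~$v_l(l)=0$. Therefore~$\langle r_l,\beta\rangle=\langle\alpha_{q_l},F_l\rangle\le0$.
\end{proof}

\begin{rem}\label{rem:mirror}
The reversed word~$q_N\cdots q_1$ is~$\omega^{-1}$-alternating, with the same braided pairs. Everything in this section therefore has a \emph{mirror} version, obtained by reversing all orders on sites and exchanging~$p^-$ and~$p^+$. We write~$\bT_s$ for the mirror operators, which act on the functions vanishing at all sites of large enough index. We write~$\bh_p$ for the indicator function of the sites~$p'\preceq p$ in the row of~$p$. The mirror of~$\V_0$ is the space~$\bV$ of the functions vanishing at~$(s,d)$ whenever~$d>n_s(N)$.
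\end{rem}

\section{A lattice on strongly acyclic facets}\label{sec:lattice}

Let~$(x,xs)$ be an edge of~$[e,\omega]$ and write~$\omega=xsy$. The \emph{capacity} of this edge is
\[
\nu(x,xs)=\#\{p\text{ in row }s\mid T_xh_p\in\V_0\text{ and }\bT_{y^{-1}}\bh_p\in\bV\}.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let~$(W,S)$ be any Coxeter system, and let~$\omega\in W$ be sortable on an~$\omega$-alternating word~$Q$. Then~$\equiv_{Q,\omega}$ is a lattice congruence of~$[e,\omega]$. Moreover, for every edge~$(x,xs)$ of~$[e,\omega]$, the multiplicity of~$x\alpha_s$ in~$\rc(\ins(x))$ is
\[
\max(\nu(x,xs)-1,\,0).
\]
In particular, the contracted edges are exactly those of capacity at most one.
\end{theorem}

We will prove it by removing the first letter of~$Q$, so we need capacities for the suffixes~$Q_i=q_{i+1}\cdots q_N$, whose positions keep their numbering. Call~$(i,w)$ \emph{admissible} if~$0\le i\le N$ and~$w$ is a factor of~$\omega$ sortable on~$Q_i$. For an edge~$(x,xs)$ of~$[e,w]$ with~$w=xsy$, let
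\begin{equation}\label{eq:capacity}
\nu_{i,w}(x,xs)=\#\{p\text{ in row }s\mid T_xh_p\in\V_i\text{ and }\bT_{y^{-1}}\bh_p\in\bV\}.
\end{equation}
We write~$\ins_{i,w}$ for the map~$\ins$ of the complex~$\SC(Q_i,w)$.

\subsection{Capacities of edges}

\begin{lemma}\label{lem:capacity_polygon}
Let~$(i,w)$ be admissible. In a polygon of~$[e,w]$, opposite edges have the same capacity~$\nu_{i,w}$, and the capacity of a side edge is at most that of each bottom edge.
\end{lemma}

\begin{proof}
Let the polygon be~$xW_{st}$ with~$x$ minimal, and write~$w=xw_{st}z$ and~$m=m_{st}$. If~$m=2$, then~$T_th_p=h_p$ and~$\bT_t\bh_p=\bh_p$ for~$p$ in row~$s$, and symmetrically, so opposite edges count the same sites.

Otherwise the pair is braided. Number the sites of its two rows by~$\Z$ as in Lemma~\ref{lem:braid}. The functions~$T_xh_p$ and~$\bT_{z^{-1}}\bh_p$ are nonnegative for all~$p\in\Z$ by Lemma~\ref{lem:positive} and its mirror. Let
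\[
D=\{p\in\Z\mid T_xh_p\in\V_i\text{ and }\bT_{z^{-1}}\bh_{p+m-2}\in\bV\}.
\]
Consider the~$(n+1)$-th edge of the chain starting with~$(x,xs)$, for~$0\le n<m$. As~$p$ ranges over the row of the letter of this edge,~$p-n$ ranges over row~$s$. By~\eqref{eq:dihedral} and its mirror, the two functions appearing in~\eqref{eq:capacity} are
\[
T_x(b_{n+1}h_{p-n}+b_nh_{p-n+1})
\quad\text{and}\quad
\bT_{z^{-1}}(b_{n+1}\bh_{p-n+m-2}+b_n\bh_{p-n+m-1}),
\]
where we used~$b_{m-n}=b_n$. Now~$b_0=b_m=0$ and~$b_n>0$ for~$0<n<m$. So the site~$p$ is counted if and only if
\begin{compactitem}
\item $p-n\in D$, when~$n=0$;
\item $p-n\in D$ and~$p-n+1\in D$, when~$0<n<m-1$;
\item $p-n+1\in D$, when~$n=m-1$.
\end{compactitem}
The bottom edge of this chain thus counts the sites of~$D$ in row~$s$, its top edge counts those in row~$t$, and the capacity of each side edge is at most both numbers. The same holds for the other chain with~$s$ and~$t$ exchanged.
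\end{proof}

By Lemma~\ref{lem:polygons}, for each~$n\ge1$ there is a lattice congruence~$\Theta_n$ of~$[e,w]$ contracting exactly the edges with~$\nu_{i,w}\le n$. Note also that lowering an edge, as in Section~\ref{sec:weak}, preserves its capacity.

\begin{ex}
Let~$m_{st}=3$, $\omega=sts$ and~$Q=ststs$. Then~$D=\{1,2,3,4\}$. The edge~$(t,ts)$ has capacity~$1$ and the five other edges have capacity~$2$. The quotient by~$\Theta_1$ is the Tamari pentagon.
\end{ex}

\begin{lemma}\label{lem:recursion}
Let~$(i,w)$ be admissible with~$i<N$, and let~$k=i+1$ and~$q=q_k$. Let~$(x,xs)$ be an edge of~$[e,w]$.
\begin{compactenum}[(1)]
\item If~$q\le x$, then~$\nu_{i,w}(x,xs)=\nu_{k,qw}(qx,qxs)$.
\item If~$q\not\le xs$ and~$w$ is sortable on~$Q_k$, then~$\nu_{i,w}(x,xs)=\nu_{k,w}(x,xs)$.
\item If~$x\alpha_s=\alpha_q$ and~$w$ is sortable on~$Q_k$, then~$\nu_{i,w}(x,xs)=\nu_{k,w}(x,xs)+1\ge2$.
\item If~$x\alpha_s=\alpha_q$ and~$w$ is not sortable on~$Q_k$, then~$\nu_{i,w}(x,xs)\le1$.
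\end{compactenum}
\end{lemma}

\begin{proof}
First,~$(k,qw)$ is admissible whenever~$q\le w$. Indeed, a reduced subword for~$w$ in~$Q_i$ either starts at position~$k$ or shows that~$w$, and hence its factor~$qw$, is sortable on~$Q_k$.

The functions~$T_{qx}h_p$ in~(1) and~$T_xh_p$ in~(2) are supported on rows of letters of~$w$, which all occur in~$q_k\cdots q_N$. Statement~(1) thus follows from Lemma~\ref{lem:step}(1), since~$T_x=T_qT_{qx}$. In~(2) we have~$\ell(qxs)=\ell(x)+2$, so~$T_xh_p$ and~$T_qT_xh_p$ are nonnegative by Lemma~\ref{lem:positive}, and Lemma~\ref{lem:step}(2) applies.

For~(3) and~(4), recall that every edge with root~$\alpha_q$ can be lowered to~$(e,q)$, so all these edges have the same capacity. Let~$Y$ be the set of sites~$p$ of row~$q$ with~$\bT_{(qw)^{-1}}\bh_p\in\bV$. By the mirror of Lemma~\ref{lem:positive}, $p\in Y$ implies~$p^-\in Y$. We have
\[
\nu_{i,w}(e,q)=\#\{p\in Y\mid p\succeq k\}.
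\]
If~$w$ is not sortable on~$Q_k$, the mirror of Proposition~\ref{prop:sortable} gives~$k^+\notin Y$, which proves~(4).

If~$w$ is sortable on~$Q_k$, then~$\nu_{k,w}(e,q)=\#\{p\in Y\mid p\succ k\}$. To prove~(3), it suffices to find one edge with root~$\alpha_q$ and~$\nu_{k,w}\ge1$. Take any facet of~$\SC(Q_k,w)$ and let~$j$ be its cross with root~$\alpha_q$. We have~$h_j\in\V_{j-1}$. Going from position~$j-1$ down to position~$k+1$, and using Lemma~\ref{lem:step}(1) at the crosses and the inclusion~$\V_l\subseteq\V_{l-1}$ at the contacts, we obtain~$T_{u_{j-1}}h_j\in\V_k$. The mirror argument gives the second condition in~\eqref{eq:capacity}. So the site~$j$ is counted by~$\nu_{k,w}(u_{j-1},u_j)$.
\end{proof}

\subsection{A lattice congruence}

The second statement of the next proposition is what makes the induction work.

\begin{prop}\label{prop:induction}
Let~$(i,w)$ be admissible,~$x\le w$ and~$I=\ins_{i,w}(x)$.
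\begin{compactenum}[(a)]
\item For each edge~$(x,xs)$ of~$[e,w]$, the multiplicity of~$x\alpha_s$ in~$\rc(I)$ is equal to $\max(\nu_{i,w}(x,xs)-1,0)$.
\item For each negative root~$-\gamma\in\rc(I)$, some edge of~$[e,x]$ has root~$\gamma$ and~$\nu_{i,w}\ge2$.
\end{compactenum}
\end{prop}

\begin{proof}
We use decreasing induction on~$i$. For~$i=N$ there is nothing to prove. Let~$i<N$, $k=i+1$ and~$q=q_k$.

\smallskip
\emph{Case 1:~$q\le x$.} Adding a cross at position~$k$ to~$\ins_{k,qw}(qx)$ multiplies all its roots by~$q$. The resulting facet has~$x$ as a linear extension, so it is~$I$. Statement~(a) follows from the induction hypothesis and Lemma~\ref{lem:recursion}(1). So does~(b) when~$\gamma\neq\alpha_q$, since~$q\gamma$ is then positive and multiplication by~$q$ maps~$[e,qx]$ onto~$[q,x]$. If~$-\alpha_q\in\rc(I)$, flipping a contact with this root shows that~$w$ is sortable on~$Q_k$. The edge~$(e,q)$ then satisfies~(b) by Lemma~\ref{lem:recursion}(3).

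\smallskip
\emph{Case 2:~$q\not\le x$ and~$w$ is sortable on~$Q_k$.} As~$\alpha_q\in x\Phi^+$, the facet~$I$ is obtained from~$\ins_{k,w}(x)$ by adding the contact~$k$, whose root is~$\alpha_q$. Both statements follow from the induction hypothesis and Lemma~\ref{lem:recursion}(2) and~(3).

\smallskip
\emph{Case 3:~$q\not\le x$ and~$w$ is not sortable on~$Q_k$.} Then~$k$ is a cross of every facet, so~$q\le w$. We omit the subscripts~$i,w$. By Lemma~\ref{lem:recursion}(4), the congruence~$\Theta_1$ contracts~$(e,q)$. Hence~$x$ is congruent modulo~$\Theta_1$ to~$x'=x\vee q$, an element covered by Case~1.

Let~$-\gamma$ be a negative root of~$\rc(\ins(x'))$. Lowering the edge provided by~(b) for~$x'$, we get an edge~$(y,z)$ with root~$\gamma$, not contracted by~$\Theta_1$, such that~$z\le x'$ and~$z$ covers only~$y$. The element~$z\wedge x$ is congruent to~$z\wedge x'=z$. If~$z\not\le x$, then~$z\wedge x\le y<z$, and~$(y,z)$ would be contracted. So~$z\le x$, and in particular~$-\gamma\in x\Phi^+$. The positive roots of~$\rc(\ins(x'))$ also lie in~$x\Phi^+$, because~$\inv(x)\subseteq\inv(x')$. Therefore~$\ins(x)=\ins(x')$, and the edges~$(y,z)$ prove~(b) for~$x$. We have also shown that
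\begin{equation}\label{eq:join}
\ins(x)=\ins(x\vee q)\qquad\text{for every }x\le w.
\end{equation}

To prove~(a), choose a saturated chain from~$x\vee q$ to~$xs\vee q$. Its ends are congruent to~$x$ and~$xs$ modulo~$\Theta_1$. By Case~1 and Lemma~\ref{lem:flip}, the map~$\ins$ changes along this chain exactly at the edges not contracted by~$\Theta_1$.

If~$\nu(x,xs)\le1$, there is no such edge. Then~$\ins(x)=\ins(xs)$ by~\eqref{eq:join}, and~$x\alpha_s\notin\rc(I)$ by Lemma~\ref{lem:flip}.

If~$\nu(x,xs)\ge2$, the class of~$xs$ covers that of~$x$, so the chain has exactly one uncontracted edge~$(z,zt)$. Its ends are congruent to~$x$ and~$xs$ modulo~$\Theta_1$. By~\eqref{eq:join}, $\ins(z)=I$ and~$\ins(zt)=\ins(xs)=:J$, with~$J\ne I$. By Lemma~\ref{lem:flip}, both~$x\alpha_s$ and~$z\alpha_t$ are the root in~$I$ of the unique position of~$I\smallsetminus J$, so they are equal. For each~$n\ge1$, the congruence~$\Theta_n$ is coarser than~$\Theta_1$, so it contracts~$(x,xs)$ if and only if it contracts~$(z,zt)$. These two edges thus have the same capacity, and~(a) for~$(x,xs)$ follows from~(a) for~$(z,zt)$, which holds by Case~1.
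\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The multiplicity formula is Proposition~\ref{prop:induction}(a) for~$(i,w)=(0,\omega)$. By Lemma~\ref{lem:flip}, the relations~$\equiv_{Q,\omega}$ and~$\Theta_1$ then identify the ends of the same edges. The classes of both are connected in the Hasse diagram, so the two relations coincide.
\end{proof}

\subsection{The acyclic order}

As in~\cite{Cartier}, the \emph{acyclic order} on strongly acyclic facets is defined by~$I\le J$ if~$x\le y$ for some~$x\in\lin(I)$ and~$y\in\lin(J)$. By Theorem~\ref{thm:main} it is a lattice, isomorphic to~$[e,\omega]/{\equiv_{Q,\omega}}$, and~$\ins$ is a lattice morphism onto it. The following result contains Conjecture~B of~\cite{BCCP}.

\begin{theorem}\label{thm:covers}
Under the hypotheses of Theorem~\ref{thm:main}, the covers of the acyclic order are exactly the extremal increasing flips between strongly acyclic facets.
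\end{theorem}

\begin{proof}
The covers are the images of the uncontracted edges, and these are extremal increasing flips by Lemma~\ref{lem:flip}.

Conversely, consider an extremal increasing flip from~$I$ to~$J$, exchanging a contact~$i$ and a cross~$j$ with root~$\beta$. Let~$x\in\lin(I)$ and~$y\in\lin(J)$. We have~$\beta\in\rc(I)\subseteq x\Phi^+$ and~$-\beta\in\rc(J)\subseteq y\Phi^+$, so~$-\beta\notin\rc(I)$ and~$\beta\notin\rc(J)$.

Let~$l$ be a contact that is not a meeting of~$\beta$, with root~$r$ in~$I$ and~$r'$ in~$J$. If~$i<l<j$, then~$r'=s_\beta(r)$ and~$\langle r,\beta\rangle\le0$ by Proposition~\ref{prop:obtuse}. Otherwise~$r'=r$. In both cases~$r'=r+c\beta$ with~$c\ge0$. Since~$r,\beta\in x\Phi^+$, we get~$r'\in x\Phi^+$. Since~$r',-\beta\in y\Phi^+$, we get~$r\in y\Phi^+$.

All roots of~$\rc(I)$ and~$\rc(J)$ other than~$\pm\beta$ thus lie in~$x\Phi^+\cap y\Phi^+$. A shortest path from~$x$ to~$y$ stays in~$[e,\omega]$ and contains an edge~$(z,zs)$ with root~$\beta$. By~\eqref{eq:convex}, we have~$z\in\lin(I)$ and~$zs\in\lin(J)$. So~$J$ covers~$I$.
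\end{proof}

\section{A converse, and sorting words}\label{sec:words}

\subsection{Which words give lattice congruences}

A \emph{factor} of a word is a subword made of consecutive letters. The next theorem describes the largest class of words, closed under taking factors, for which Conjecture~A of~\cite{BCCP} holds.

\begin{theorem}\label{thm:converse}
For a word~$Q$ in any Coxeter system, the following are equivalent:
\begin{compactenum}[(1)]
\item for every factor~$Q'$ of~$Q$ and every~$\omega$ sortable on~$Q'$, the relation~$\equiv_{Q',\omega}$ is a lattice congruence of~$[e,\omega]$;
\item whenever~$3\le m_{st}<\infty$, either~$Q_{st}$ has fewer than~$m_{st}$ blocks, or all its inner blocks have length one.
\end{compactenum}
\end{theorem}

\begin{proof}
Assume~(2), and let~$\omega$ be sortable on a factor~$Q'$. If~$\{s,t\}$ is braided for~$\omega$, then~$w_{st}$ is sortable on~$Q$, so~$Q_{st}$ has at least~$m_{st}$ blocks. The inner blocks of~$Q'_{st}$ are inner blocks of~$Q_{st}$, so they have length one. Thus~$Q'$ is~$\omega$-alternating and Theorem~\ref{thm:main} applies.

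Suppose now that~(2) fails for~$\{s,t\}$. Then~$Q$ has a factor~$Q'$ such that~$Q'_{st}$ has exactly~$m_{st}$ blocks, the first and last ones of length one, and some inner block of length at least two. Take~$\omega=w_{st}$. A facet of~$\SC(Q',\omega)$ has exactly one cross in each block. The root of a contact with letter~$s$ or~$t$ is, up to sign, the root of the cross in the same inner block, which is a nonsimple root of~$W_{st}$. The roots of the other contacts are not in the span of~$\alpha_s$ and~$\alpha_t$. By Lemma~\ref{lem:flip}, both~$s$ and~$t$ are therefore equivalent to~$e$.

If~$\equiv_{Q',\omega}$ were a congruence,~$\omega=s\vee t$ would be equivalent to~$e$ as well. But~$\ins(e)$ has a contact in a long inner block, whose root is an inversion of~$\omega$. So~$\omega\notin\lin(\ins(e))$, and~(1) fails.
\end{proof}

\begin{rem}
One cannot restrict~(1) to~$Q'=Q$. In type~$A_2$, the word~$sttsts$ fails~(2). Yet for~$\omega=sts$ the elements~$e$ and~$\omega$ are alone in their classes, and for any other~$\omega$ the interval~$[e,\omega]$ is a chain. So this word gives a congruence for every~$\omega$, although its factor~$stts$ does not.
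\end{rem}

\subsection{Sorting words and brick polyhedra}

We now assume that~$W$ is finite, with longest element~$\omega_0$. A word is \emph{sorting} if~$\omega_0$ is sortable on it. We use two known results. First, if~$Q$ is sorting, then every~$x\in W$ such that~$\rc(I)\subseteq x\Phi^+$ for some facet~$I$ of~$\SC(Q,\omega)$ lies in~$[e,\omega]$~\cite[Theorem~C]{BCCP}, so all acyclic facets are strongly acyclic. Second, the vertices of the brick polyhedron of~$\SC(Q,\omega)$ are the acyclic facets, and its bounded edges, with their natural orientation, are the extremal increasing flips between them (see~\cite{JS} and~\cite[Section~1]{BCCP}). Theorem~\ref{thm:covers} then gives Conjectures~C, D and~E of~\cite{BCCP}.

\begin{coro}
If~$Q$ is sorting and~$\omega$-alternating, then the Hasse diagram of the lattice~$[e,\omega]/{\equiv_{Q,\omega}}$ is the graph of extremal increasing flips between acyclic facets, that is, the oriented graph of bounded edges of the brick polyhedron. For~$\omega=\omega_0$, the oriented graph of the brick polytope is the Hasse diagram of a lattice quotient of the weak order on~$W$.
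\end{coro}

For~$\omega=\omega_0$ the congruence has a simpler description. Let~$\mathbf 1_p$ be the indicator function of the site~$p$.

\begin{prop}\label{prop:w0}
Let~$Q$ be sorting and~$\omega_0$-alternating, let~$\omega=\omega_0$, and let~$k_t$ be the multiplicity of~$\alpha_t$ in~$\rc(\ins(e))$. For any edge~$(x,xs)$, the multiplicity of~$x\alpha_s$ in~$\rc(\ins(x))$ is the number of sites~$p$ of row~$s$ such that~$T_x\mathbf 1_p$ is supported on~$\{(t,d)\mid1\le d\le k_t\}$.
\end{prop}

\begin{proof}
There is no free pair for~$\omega_0$. By~\eqref{eq:T}, the operators commute with the shift of indices and preserve finitely supported functions, on which~$\bT_s=T_s^{-1}$. The function~$T_xh_p$ is the sum of the nonnegative function~$T_x\mathbf 1_p$ and of its shifts towards larger indices. So we may replace~$h_p$, and likewise~$\bh_p$, by~$\mathbf 1_p$ in the definition of~$\nu$.

For~$p$ in row~$t$, the root~$\omega_0t\alpha_t$ is simple, so Lemma~\ref{lem:simple} shows that~$T_{\omega_0}\mathbf 1_p=-T_{\omega_0t}\mathbf 1_{p^-}=-\mathbf 1_{p'}$ for some site~$p'$. Thus~$-T_{\omega_0}$ permutes the sites, compatibly with the shift. If~$\omega_0=xsy$, then
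\[
\bT_{y^{-1}}\mathbf 1_p=T_{\omega_0}^{-1}T_xT_s\mathbf 1_p=-T_{\omega_0}^{-1}T_x\mathbf 1_{p^-}.
\]
Hence there are integers~$K_t$, independent of the edge, such that~$\nu(x,xs)$ counts the sites~$p$ for which~$T_x\mathbf 1_p$ is supported on~$\{(t,d)\mid1\le d\le K_t\}$. These sites are consecutive, so~$\max(\nu(x,xs)-1,0)$ is the same count with~$K_t-1$ in place of~$K_t$. Theorem~\ref{thm:main} for the edge~$(e,t)$ gives~$k_t=\max(K_t-1,0)$, and for the edge~$(x,xs)$ it then gives the result.
\end{proof}

\begin{ex}
Let~$\mathbf c$ be a word containing each letter of~$S$ once, and let~$\mathbf w_0(\mathbf c)$ be the leftmost reduced subword for~$\omega_0$ in~$\mathbf c\mathbf c\mathbf c\cdots$. The word~$Q=\mathbf c^k\mathbf w_0(\mathbf c)$ defines the multi-cluster complex of~\cite{CLS}. The subword~$\mathbf w_0(\mathbf c)$ uses an initial run of the occurrences of each letter~\cite{ReadingSortable}, so~$Q$ is~$\omega_0$-alternating. The contacts of~$\ins(e)$ are the positions of~$\mathbf c^k$, so~$k_t=k$ for all~$t$.

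The brick polytope therefore realizes the lattice quotient of the weak order in which~$(x,xs)$ is uncontracted if and only if the support of~$T_x\mathbf 1_{(s,0)}$ fits within~$k$ consecutive indices. For~$k=1$ this is the Cambrian lattice~\cite{ReadingCambrian,PSt}, and in type~A these quotients are the twist lattices of~\cite{Pilaud}.
\end{ex}

\end{document}
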